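\documentclass[11pt]{amsart}

\usepackage[top=30mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

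\begin{document}
\title[The threshold for straightening stationary measures]{The sharp threshold for quasi-symmetric straightening of stationary measures from hyperbolic surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random walk on the fundamental group of a finite-area hyperbolic surface with cusps.
Azemar and Gadre showed that if cusp excursions decay exponentially, then the stationary measure on the circle stays singular under every quasi-symmetry.
We find the exact threshold for this phenomenon.
If the word length of a step has tail $o(r^{-K})$, then the measure stays singular under the boundary map of every $K$-quasi-conformal map.
Given a finite first moment, the dimensions of all these images are bounded away from one.
Conversely, for every $K \ge 1$ there is a walk with tail $O(r^{-K})$ whose stationary measure is carried to the Lebesgue measure by such a map.
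Thus finiteness of all moments rules out quasi-symmetric straightening, and no single moment does.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{s:intro}

An orientation-preserving homeomorphism of the circle is a \emph{quasi-symmetry} if neighbouring arcs of the same length have images of uniformly comparable lengths.
By the theorem of Beurling--Ahlfors \cite{BA}, these are exactly the boundary maps of quasi-conformal homeomorphisms of the disc $\DD$.
For $K \ge 1$, let $\calQ_K$ be the set of boundary maps of $K$-quasi-conformal homeomorphisms of $\DD$.
The sets $\calQ_K$ exhaust the quasi-symmetries, and $\calQ_1$ is the M\"obius group.
A quasi-symmetry may \emph{straighten} a singular measure, that is, push it to the normalised Lebesgue measure $\leb$.

\medskip
Let $\Gamma$ be a non-uniform lattice in $PSL(2,\RR)$, and let $|g|$ denote word length for a finite symmetric generating set.
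All moments below refer to $|g|$.
A probability distribution $\mu$ on $\Gamma$ is \emph{non-elementary} if some two products of elements of its support are hyperbolic with disjoint fixed point sets.
The $\mu$-random walk then converges almost surely to $S^1$, and the law $\nu$ of the limit is the \emph{stationary measure}.
The results below apply equally to lattices in $SL(2,\RR)$, since the centre acts trivially.

\medskip
Disjoint cusp neighbourhoods lift to a family $\calH$ of horoballs.
A geodesic ray from a base-point that crosses $H \in \calH$ has an \emph{excursion}, the length of the horocyclic arc from its entry point to its exit point.
The shadow $\sh_r(H) \subset S^1$ consists of the endpoints of rays that meet $H$ with excursion at least $r$.
Settling a conjecture of McMullen, Azemar--Gadre proved that $f_*\nu$ is singular for every quasi-symmetry $f$, provided that $\nu(\sh_r(H))$ decays exponentially in $r$, uniformly in $H$.
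See \cite[Theorem 1.1]{AG}.
This hypothesis holds when $\mu$ has finite support, and they expected it to hold whenever $\mu$ has a finite first moment.

\medskip
We show that the correct hypothesis is polynomial, with exponent equal to the dilatation.

\begin{theorem}
\label{t:main}
Suppose that $\Gamma$ is a non-uniform lattice, that $\mu$ is non-elementary, and that $K \ge 1$.
Suppose that one of the following holds as $r \to \infty$:
\begin{itemize}
\item[(T)] $\mu\{ g : |g| > r\} = o(r^{-K})$; or
\item[(E)] $\nu(\sh_r(H)) \le \varepsilon(r)\, \nu(\sh_0(H))$ for all $H \in \calH$, where $\varepsilon(r) = o(r^{-K})$.
\end{itemize}
Then $f_*\nu$ is singular with respect to $\leb$ for every $f \in \calQ_K$.

In case \textup{(T)}, suppose also that $\mu$ has a finite first moment, which is automatic if $K > 1$.
Then, in either case, there is a $\Gamma$-invariant Borel set $X \subset S^1$ such that
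\[
\nu(X) = 1 \qquad \text{and} \qquad \sup_{f \in \calQ_K} \dim_H f(X) < 1 .
\]
\end{theorem}

In neither hypothesis can $o$ be replaced by $O$.

\begin{theorem}
\label{t:sharp}
Suppose that $\Gamma$ is a non-uniform lattice and that $K \ge 1$.
There are a probability distribution $\mu$ with support equal to $\Gamma$, a map $f \in \calQ_K$ and a constant $C$ such that $f_*\nu = \leb$, while
\[
\mu\{ g : |g| > r\} \le C r^{-K} \qquad \text{and} \qquad \nu(\sh_r(H)) \le C r^{-K} \nu(\sh_0(H))
\]
for all $r > 0$ and all $H \in \calH$.
\end{theorem}

Together the two theorems decide which moments prevent straightening.

\begin{corollary}
\label{c:moments}
Suppose that $\Gamma$ is a non-uniform lattice.
\begin{enumerate}
\item Let $p > 0$ and $K \ge 1$. The measure $f_*\nu$ is singular for all $f \in \calQ_K$ and all non-elementary $\mu$ with finite $p$-th moment if and only if $p \ge K$.
\item Suppose that $\mu$ is non-elementary, and either has finite moments of all orders or has exponential decay for excursions. Then there is a Borel set $X$ with $\nu(X) = 1$ and $\dim_H f(X) < 1$ for every quasi-symmetry $f$.
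\item For every $p > 0$ there is a fully supported $\mu$ with finite $p$-th moment whose stationary measure is straightened by a quasi-symmetry.
\end{enumerate}
\end{corollary}

Part (2) contains the theorem of Azemar--Gadre and strengthens its conclusion to a dimension gap.
Part (3) shows that both that theorem and the expected exponential decay fail under a first moment assumption.

\subsection{Singularity of stationary measures:}
Furstenberg \cite{Fur} showed that every lattice carries a random walk with $\nu = \leb$.
On a non-uniform lattice, a finite first moment forces $\nu$ to be singular.
See \cite{GLJ}, \cite{DKN}, \cite{GMT}.
The case $K = 1$ of our theorems refines these two facts.
Under stronger moment assumptions, $\nu$ is also singular to Gibbs measures and to coarse Patterson--Sullivan measures.
See \cite{GT}, \cite{KZ}.
Those measures are quasi-invariant under $\Gamma$, whereas the pullback of $\leb$ by a quasi-symmetry need not be.
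In the direction of Theorem~\ref{t:sharp}, Nandi \cite{Nan} constructed Markov chains on cusped graphs with doubling harmonic measure.
Those chains are not random walks on the group.

\medskip
For finitely supported walks on uniform lattices, singularity was recently proved by B\'enard \cite{Ben} and by Kosenko--Tiozzo \cite{KT}.
That singularity is not stable under quasi-symmetries.
Indeed, for a symmetric generating walk the shadow lemma of \cite{BHM} shows that $\nu$ is doubling, so its distribution function straightens it.

\subsection{Dimensions:}
When $f$ is the identity, the dimension gap is closely tied to the strict inequality between entropy and drift.
See \cite{BHM}, \cite{Tan}, \cite{GT}.
The introduction of \cite{AG} proposes the gap for all walks with finite first moment, and notes that the porous sets used there have a union of dimension one.
Theorem~\ref{t:main} with $K = 1$ gives this gap.
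The bound has to depend on $K$ whenever $X$ has positive dimension, because quasi-symmetries can then raise its dimension arbitrarily close to one.
See \cite{Bis}.

\medskip
We do not claim a dimension gap under (T) when $K = 1$ and the first moment is infinite.
We also do not know whether the walk in Theorem~\ref{t:sharp} can be chosen symmetric.

\subsection{Outline of the proofs:}
The use of deep horoball shadows as holes is due to Azemar--Gadre, who apply Wu's theorem \cite{Wu} to sets that eventually miss every hole.
We instead fix the relative size of the holes and count how often a point falls into one.
This is a form of mean porosity, in the spirit of Koskela--Rohde \cite{KR}.
For the pullback of $\leb$ by a map in $\calQ_K$, holes of relative size $1/r$ are visited with frequency at least a constant times $r^{-K}$.
For $\nu$ the frequency is $o(r^{-K})$.
A large deviation estimate then gives the dimension gap.
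This occupies Sections~\ref{s:horoballs} to~\ref{s:walks}.

\medskip
For Theorem~\ref{t:sharp}, we place the Beltrami coefficient of the stretch $z \mapsto z|z|^{K-1}$ in every horoball.
The resulting quasi-symmetry $f$ conjugates $\Gamma$ to a group of $C^1$ diffeomorphisms.
We then write the constant function $1$ as a convex combination of their derivatives.
The idea of doing so by repeatedly subtracting ``spikes'' is due to Connell--Muchnik \cite{CM}, and was recently carried to mapping class groups by Eskin--Rafi \cite{ER}.
We arrange the subtraction so that the exact word-length tail can be read off.
This occupies Sections~\ref{s:stretch} and~\ref{s:straighten}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Horoballs and shadows}
\label{s:horoballs}

The family $\calH$ is a $\Gamma$-invariant family of pairwise disjoint closed horoballs, one at each parabolic fixed point.
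It has finitely many orbits.
The \emph{thick part} $\calT$ is the complement of their interiors.
It is path connected, and $\Gamma$ acts on it cocompactly.
We normalise so that the base-point, which lies in no horoball, is $o = 0 \in \DD$.
The \emph{depth} of a point $z$ is its hyperbolic distance $\dep z = d(z, \calT)$ from the thick part.

\medskip
For $\xi \in S^1$, let $\gamma_\xi$ be the unit speed ray from $o$ to $\xi$.
For $H \in \calH$, let $p_H$ be its point at infinity and let $d_H = d(o,H)$.
We write $E(\xi,H)$ for the excursion of $\gamma_\xi$ in $H$.
It is $0$ if the ray misses $H$ and $\infty$ if $\xi = p_H$.
\emph{Standard coordinates} for $H$ are upper half-plane coordinates $x + iy$ in which $H = \{y \ge 1\}$ and $o = i e^{-d_H}$.

\medskip
The letters $c$ and $C$ denote positive constants that may change from line to line.
They may depend on $\Gamma$, $\calH$, $o$, the generating set and $K$.
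We write $A \asymp B$ if $cB \le A \le CB$.
The notation $B(a,t)$ is for Euclidean discs, and a measure on $S^1$ is regarded as a measure on $\CC$.

\begin{lemma}
\label{l:geometry}
The following hold.
\begin{enumerate}
\item A hyperbolic ball of radius $T$ meets at most $Ce^T$ horoballs of $\calH$.
\item Each shadow $\sh_r(H)$ is an arc centred at $p_H$. We have $\leb(\sh_0(H)) \asymp e^{-d_H}$ and $\leb(\sh_r(H)) \le Ce^{-d_H}/r$. A ray from $o$ that meets $H$ enters it at a time in $[d_H, d_H+1]$.
\item For $r \ge 2$, the time that $\gamma_\xi$ spends in $H$ at depth at least $\log r$ is at most
\[
3 \sum_{j \ge 0} \one\{E(\xi,H) \ge 2^j r\}.
\]
If the ray reaches depth $\log r$ in $H$, then $E(\xi,H) \ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A horoball that meets a ball of radius $T$ contains a unit ball inside the concentric ball of radius $T+2$.
Comparing areas gives (1).

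The arc $\sh_0(H)$ has angular radius $\arcsin(e^{-d_H})$.
In standard coordinates, a non-vertical ray that meets $H$ lies on a semicircle of some radius $\varrho \ge 1$.
Its excursion is $E = 2\sqrt{\varrho^2-1} \le |\xi|$, and its entry point has $|x| \le 1$.
The angle at $o$ between $\xi$ and $\infty$ is $2\arctan(e^{-d_H}/|\xi|)$.
This gives (2).

If the ray reaches height $r \ge 2$, then $E \ge \varrho \ge r$.
It stays above that height for time $2\operatorname{arccosh}(\varrho/r) \le 2\log(2E/r)$.
If $2^J r \le E < 2^{J+1}r$, this is at most $3(J+1)$, which gives (3).
\end{proof}

\begin{definition}
\label{d:occupation}
For a Borel probability measure $\nu$ on $S^1$ and $r \ge 2$, the \emph{occupation of depth $\log r$} is
\[
\Theta_\nu(r) = \limsup_{T \to \infty} \frac{1}{T}\int_0^T \nu\{\xi : \dep \gamma_\xi(t) \ge \log r\}\, dt .
\]
\end{definition}

\begin{lemma}
\label{l:decay}
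Suppose that $\nu(\sh_r(H)) \le \varepsilon(r)\nu(\sh_0(H))$ for all $H$ and all $r \ge 2$.
Then $\Theta_\nu(r) \le C\sum_{j \ge 0}\varepsilon(2^j r)$.
In particular, \textup{(E)} implies $\Theta_\nu(r) = o(r^{-K})$, and $\Theta_{\leb}(r) \le C/r$.
\end{lemma}

\begin{proof}
Only horoballs with $d_H \le T$ contribute to the integral up to time $T$.
By Lemma~\ref{l:geometry}(3), that integral is at most
\[
3\sum_{j \ge 0}\varepsilon(2^j r)\sum_{d_H \le T}\nu(\sh_0(H)).
\]
By parts (1) and (2), a given ray meets at most $C(T+1)$ of these horoballs.
So the inner sum is at most $C(T+1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Holes and mean porosity}
\label{s:porous}

We divide $S^1$ into $2^n$ half-open dyadic arcs of \emph{generation} $n$.
Let $I_n(\xi)$ be the one containing $\xi$, and let $\calF_n$ be the $\sigma$-algebra that these arcs generate.
Set $t_n = n\log 2$.
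If $\xi' \in I_n(\xi)$, then
\begin{equation}
\label{e:fellow}
d(\gamma_\xi(t_n), \gamma_{\xi'}(t_n)) \le 2\pi\, 2^{-n}\sinh t_n \le \pi .
\end{equation}
We fix $r_0 \ge 2$.
An arc $I$ of generation $n$ is \emph{thick} if $\dep\gamma_\xi(t_n) \le \log r_0 + 1$ for some $\xi \in I$.

\begin{lemma}
\label{l:holes}
There is a positive integer $b$, depending on $r_0$, with the following property.
Suppose that $r \ge 2$, and set $\tau = \lceil \log_2 r\rceil + b$.
Every thick arc $I$ of generation $n$ contains a dyadic arc $J(I)$ of generation $n+\tau$ such that
\begin{enumerate}
\item $\dep\gamma_\xi(t_{n+\tau}) \ge \log r + 1$ for all $\xi \in J(I)$; and
\item for $n+b \le n' \le n+\tau$, the arc of generation $n'$ containing $J(I)$ is not thick.
\end{enumerate}
\end{lemma}

\begin{proof}
Here constants may depend on $r_0$.
Choose $\xi \in I$ such that $z = \gamma_\xi(t_n)$ has depth at most $\log r_0+1$, and choose $g \in \Gamma$ with $d(go,z) \le C$.
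Since $1-|z| \asymp 2^{-n}$, the visual angle of $I$ from $z$ is bounded below.
Hence $\leb(g^{-1}I) \ge c$.
Parabolic points are dense, so a fixed finite set of them meets every arc of measure at least $c$.
Translating by $g$, we find $H \in \calH$ with $p_H \in I$ and $d_H \le t_n + C$.

Set $J(I) = I_{n+\tau}(p_H)$.
The point $\gamma_{p_H}(t)$ has depth at least $t - d_H$.
By \eqref{e:fellow}, for $n' \ge n$ and $\xi' \in I_{n'}(p_H)$ we have
\[
\dep\gamma_{\xi'}(t_{n'}) \ge (n'-n)\log 2 - C - \pi .
\]
Both claims follow once $b\log 2 > C + \pi + \log r_0 + 1$.
\end{proof}

We call $J(I)$ the \emph{hole} in $I$.
Let $u_n(\xi)$ be the indicator that $I_n(\xi)$ is thick.
Let $v_n(\xi)$ be the indicator that $I_n(\xi)$ is thick and $\xi$ lies in its hole.
Thus $u_n$ is $\calF_n$-measurable and $v_n$ is $\calF_{n+\tau}$-measurable.
Sums over $n < N$ start at $n = 0$.

\begin{lemma}
\label{l:frequencies}
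For any Borel probability measure $\nu$ on $S^1$,
\[
\limsup_{N\to\infty}\frac1N\int\sum_{n<N}(1-u_n)\,d\nu \le \Theta_\nu(r_0), \qquad
\limsup_{N\to\infty}\frac1N\int\sum_{n<N}v_n\,d\nu \le \Theta_\nu(r).
\]
\end{lemma}

\begin{proof}
Depth is $1$-Lipschitz.
If $u_n(\xi) = 0$, then $\gamma_\xi$ has depth at least $\log r_0$ throughout $[t_n,t_{n+1}]$.
If $v_n(\xi) = 1$, then it has depth at least $\log r$ throughout $[t_{n+\tau},t_{n+\tau+1}]$.
Now sum over $n$ and integrate.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasi-symmetries and sets of dimension less than one}
\label{s:dimension}

We use the sharp exponents in the distortion theorem for quasi-conformal maps.
See \cite[Section 3.10]{AIM}.
If $F$ is a $K$-quasi-conformal homeomorphism of $\CC$, then
\begin{equation}
\label{e:distortion}
\frac{|F(z)-F(a)|}{|F(z')-F(a)|} \le C\max\{t^K, t^{1/K}\}, \qquad \text{where } t = \frac{|z-a|}{|z'-a|},
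\end{equation}
and $C$ depends only on $K$.

\medskip
We say that $f \in \calQ_K$ is \emph{normalised} if it has a $K$-quasi-conformal extension to $\DD$ that fixes $0$.
This can be arranged by post-composing with a M\"obius map, which changes neither null sets nor dimensions.
The extension then continues by reflection to a $K$-quasi-conformal homeomorphism of $\CC$.
Set $m_f(A) = \leb(f(A))$.
The length of an arc is comparable to its diameter.
So \eqref{e:distortion} gives, for normalised $f$ and arcs $J \subset I$,
\begin{equation}
\label{e:arcs}
c\left(\frac{\leb(J)}{\leb(I)}\right)^{K} \le \frac{m_f(J)}{m_f(I)} \le C\left(\frac{\leb(J)}{\leb(I)}\right)^{1/K}.
\end{equation}
In particular, $m_f$ is doubling.

\begin{proposition}
\label{p:criterion}
Suppose that $\nu$ is a Borel probability measure on $S^1$ with
\[
\liminf_{r\to\infty} r^K\Theta_\nu(r) = 0 .
\]
Then there are a Borel set $Y$ with $\nu(Y) \ge 1/2$ and a number $s<1$ such that $\dim_H f(Y) \le s$ for all $f \in \calQ_K$.
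\end{proposition}

\begin{proof}
Fix $r_0$ with $\Theta_\nu(r_0) \le 1/8$.
By \eqref{e:arcs}, there is $c_1>0$, independent of $r$ and of the normalised map $f$, such that every hole satisfies
\[
m_f(J(I)) \ge q\, m_f(I), \qquad \text{where } q = c_1r^{-K}.
\]
Now fix $r$ with $\Theta_\nu(r) \le q/32$.
Define
\[
Y_N = \Big\{\sum_{n<N}u_n \ge N/2 \ \text{ and } \ \sum_{n<N}v_n \le qN/8\Big\}, \qquad Y = \limsup_{N\to\infty} Y_N .
\]
These sets do not depend on $f$.
By Lemma~\ref{l:frequencies} and Markov's inequality, $\liminf\nu(Y_N) \ge 1/2$.
Hence $\nu(Y) \ge 1/2$.

\medskip
Suppose that $f$ is normalised, and take expectations with respect to $m_f$.
We have
\[
\EE[e^{-v_n}\mid\calF_n] \le 1-(1-e^{-1})qu_n \le e^{-qu_n/2}.
\]
So $Z_n = \exp(qu_n/2-v_n)$ is $\calF_{n+\tau}$-measurable and satisfies $\EE[Z_n\mid\calF_n] \le 1$.
The product of the $Z_n$ over those $n<N$ in one residue class modulo $\tau$ therefore has expectation at most one.
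H\"older's inequality over the $\tau$ classes gives $\EE\prod_{n<N}Z_n^{1/\tau} \le 1$.
On $Y_N$ this product is at least $e^{\delta N}$, where $\delta = q/(8\tau)$.
Thus $m_f(Y_N) \le e^{-\delta N}$.

\medskip
The set $Y_N$ is a union of at most $2^{N+\tau}$ arcs $I$ of generation $N+\tau$.
For $0<s<1$, H\"older's inequality gives
\[
\sum_{I\subset Y_N}\leb(f(I))^s \le 2^{(N+\tau)(1-s)}e^{-s\delta N}.
\]
Choose $s<1$ with $(1-s)\log 2 < s\delta$.
The right side is then summable in $N$, so $f(Y)$ has zero $s$-dimensional Hausdorff measure.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stationary measures and the depth of typical rays}
\label{s:walks}

Suppose that $\mu$ is non-elementary.
In this section constants may also depend on $\mu$.
Let $g_1, g_2, \dots$ be independent with law $\mu$, and let $w_n = g_1\cdots g_n$.
Almost surely $w_no$ converges to a point $w_\infty \in S^1$.
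Its law $\nu$ has no atoms and is the only probability measure on $S^1$ with $\sum_g\mu(g)g_*\nu = \nu$.
No moment assumption is needed for these facts.
See \cite[Theorem 1.1]{MT}.

\subsection{Visits to a horoball}
The first estimate is the usual consequence of non-amenability.

\begin{lemma}
\label{l:spectral}
There is $0<\rho<1$ such that $\PP(w_nH' = H) \le C\rho^n$ for all $H, H' \in \calH$ and all $n \ge 0$.
\end{lemma}

\begin{proof}
Taking suitable powers of two independent hyperbolic elements, we find $j$ and elements $h_1,h_2$ in the support of $\mu^{*j}$ that freely generate a Schottky group.
The subgroup $G = \langle h_1^{-1}h_2,\, h_1^{-2}h_2^2\rangle$ is free of rank two.
Its non-trivial elements are hyperbolic, so it acts freely on $\calH$.

Let $\pi$ be the representation of $\Gamma$ on $\ell^2(\calH)$, and let $\pi(\mu) = \sum_g\mu(g)\pi(g)$.
Suppose that $\pi(\mu)^{2j}$ has norm one.
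Then there are unit vectors $\phi_i$ with $\|\pi(g)\phi_i-\pi(g')\phi_i\| \to 0$ for all $g,g'$ in the support of $\mu^{*2j}$.
That support contains $h_1^2$, $h_1h_2$ and $h_2^2$, so the $\phi_i$ are almost invariant under $G$.
But $\pi|_G$ is a multiple of the regular representation, and $G$ is not amenable.
So $\|\pi(\mu)^{2j}\|<1$.
The lemma follows, since $\PP(w_nH'=H)$ is a matrix entry of $\pi(\mu)^n$.
\end{proof}

\begin{lemma}
\label{l:crossing}
There are constants $D, c_0>0$ and $r_1 \ge 2$ with the following property.
Suppose that $1 = h_0, h_1, h_2,\dots$ is a path in the Cayley graph, and that a subsequence of $h_io$ converges to $\xi \ne p_H$.
If $E(\xi,H) \ge s \ge r_1$, then $d(h_io,H) \le D$ for at least $c_0s$ indices $i \ge 1$.
\end{lemma}

\begin{proof}
For each generator $h$, fix a path in $\calT$ from $o$ to $ho$.
Their translates join the points $h_io$ into a continuous path in $\calT$.
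The piece ending at $h_io$ stays within a bounded distance of $h_io$.

Use standard coordinates for $H$.
The stabiliser of $H$ contains a translation $z\mapsto z+\lambda$ with $\lambda \asymp 1$, and some other horoball has Euclidean diameter at least $c$.
These bounds are uniform because $\calH$ has finitely many orbits.
So there are horoballs of diameter at least $c$ based at all points $x_j$ of a progression with step $\lambda$.
The line $x = x_j$ meets $\calT$ only at heights in $[c,1]$.

Since $|\xi| \ge s$, our path crosses at least $s/\lambda-1$ of these lines.
Each crossing point lies within a bounded distance of $H$ and of some $h_io$ with $i \ge 1$.
The crossing points have height at most one and are horizontally $\lambda$-separated.
So boundedly many of them are assigned to any one index.
\end{proof}

Fix a geodesic word for every element of $\Gamma$.
Concatenating the words for $g_1,g_2,\dots$ gives a path in the Cayley graph.
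Its $n$-th piece has $|g_n|$ vertices, not counting $w_{n-1}$.
Let $L_n(H)$ be the number of these vertices $h$ with $d(ho,H) \le D$.
If $M$ is the number of horoballs within distance $D$ of $o$, then
\begin{equation}
\label{e:total}
L_n(H) \le |g_n|, \qquad \sum_H L_n(H) = M|g_n| .
\end{equation}
The event $L_n(H)>0$ requires $w_{n-1}^{-1}H$ to be one of at most $M|g_n|$ horoballs determined by $g_n$.
So Lemma~\ref{l:spectral} gives, for $n \ge 0$ and $j \ge 1$,
\begin{equation}
\label{e:late}
\PP\big(L_{n+j}(H)>0 \mid g_1,\dots,g_n,g_{n+j}\big) \le C|g_{n+j}|\rho^j .
\end{equation}

\subsection{Large excursions come from large steps}
For the rest of this section we assume (T), except where we say otherwise.
In particular, $\EE|g_1|^{1/2}<\infty$.

\medskip
For $T>0$, set $N_T = \lceil 4T/\log(1/\rho)\rceil$.
Let $\Omega_T$ be the event that $L_n(H)>0$ for some $n>N_T$ and some $H$ with $d_H \le T$.
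By \eqref{e:late}, the inequality $\min\{1,x\} \le \sqrt x$ and Lemma~\ref{l:geometry}(1),
\begin{equation}
\label{e:omega}
\PP(\Omega_T) \le Ce^T\sum_{n>N_T}\rho^{n/2} \le Ce^{-T}.
\end{equation}
For $s \ge r_1$, define the random set
\[
\calB(s,T) = \Big\{H \in \calH : \sum_nL_n(H) \ge c_0s, \text{ and } L_n(H) = 0 \text{ for all } n>N_T\Big\}.
\]
Almost surely $w_\infty$ is not a parabolic point.
So outside $\Omega_T$, Lemma~\ref{l:crossing} shows that every $H$ with $d_H \le T$ and $E(w_\infty,H) \ge s$ lies in $\calB(s,T)$.

\begin{lemma}
\label{l:count}
There is a function $\varepsilon_1(s) = o(s^{-K})$ such that $\PP(\calB(s,T) \ne \emptyset) \le N_T\,\varepsilon_1(s)$ for all $T$.
If $\mu$ has a finite first moment, the same bound holds for $\EE\,\#\calB(s,T)$.
\end{lemma}

\begin{proof}
Set $\ell = \lceil 2(K+1)\log s/\log(1/\rho)\rceil$, so that $\rho^{\ell/2} \le s^{-K-1}$.
Set $t = c_0s/(2\ell)$.
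For each $H \in \calB(s,T)$ there is $n \le N_T$ such that one of the following holds:
\begin{itemize}
\item[(i)] $L_n(H)>0$ and $L_{n+j}(H)>0$ for some $j \ge \ell$;
\item[(ii)] $L_n(H) \ge c_0s/2$;
\item[(iii)] $L_n(H) \ge t$ and $L_{n+j}(H) \ge t$ for some $1 \le j<\ell$.
\end{itemize}
Indeed, suppose that all three fail for every $n$.
Then at most $\ell$ of the numbers $L_n(H)$ are non-zero, the largest is less than $c_0s/2$, and the others are less than $t$.
Their sum is less than $c_0s$, a contradiction.

\medskip
Fix $n$.
By \eqref{e:total} and \eqref{e:late}, the probability that (i) holds for some $H$ and a given $j$ is at most
\[
\EE\min\{1, C|g_n||g_{n+j}|\rho^j\} \le C\rho^{j/2}.
\]
So the probability that one of the three cases occurs at $n$ is at most
\[
Cs^{-K-1} + \PP(|g_1| \ge c_0s/2) + \ell\,\PP(|g_1| \ge t)^2 .
\]
The last term is $O(\ell^{2K+1}s^{-2K})$, so the total is $o(s^{-K})$.
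Summing over $n$ proves the first claim.

\medskip
Now suppose that $\EE|g_1|<\infty$, and set $\psi(x) = x^{-1}\EE[\,|g_1| ;\, |g_1| \ge x\,]$.
Then $\psi(x) = o(x^{-K})$.
This follows from dominated convergence if $K = 1$, and from integrating the tail if $K>1$.
By \eqref{e:total}, the expected number of $H$ with $L_n(H) \ge x$ is at most $M\psi(x)$.
Also $\PP(|g_1| \ge x) \le \psi(x)$.
By \eqref{e:late}, the expected number of $H$ satisfying (i) for a given $j$ is at most $C(\EE|g_1|)^2\rho^j$.
So the expected number of $H$ falling under one of the three cases at $n$ is at most
\[
Cs^{-K-1} + M\psi(c_0s/2) + M\ell\,\psi(t)^2 = o(s^{-K}). \qedhere
\]
\end{proof}

\begin{proposition}
\label{p:occupation}
If $\mu$ satisfies \textup{(T)} and has a finite first moment, then $\Theta_\nu(r) = o(r^{-K})$.
\end{proposition}

\begin{proof}
For $r \ge r_1$, Lemma~\ref{l:geometry}(3) gives
\[
\int_0^T\nu\{\xi:\dep\gamma_\xi(t) \ge \log r\}\,dt \le T\,\PP(\Omega_T) + 3\sum_{j\ge0}\EE\,\#\calB(2^jr,T).
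\]
By \eqref{e:omega} and Lemma~\ref{l:count}, we get $\Theta_\nu(r) \le C\sum_j\varepsilon_1(2^jr) = o(r^{-K})$.
\end{proof}

\subsection{Singularity and the dimension gap}
One case of Theorem~\ref{t:main} is not covered by Proposition~\ref{p:occupation}, so we treat it first.

\begin{proposition}
\label{p:endpoint}
If $\mu$ satisfies \textup{(T)} with $K = 1$, then $\nu$ is singular with respect to $\leb$.
\end{proposition}

\begin{proof}
Let $\eta>0$.
By Lemma~\ref{l:decay}, we may fix $r_0$ with $\Theta_{\leb}(r_0)<\eta$.
This fixes $b$.
Fix an integer $A>8(b+1)/\eta$.
For large $r$, set $N = A2^\tau$, which is $O(r)$, and let $G_r$ be the set where $\sum_{n<N}v_n = 0$.

If $\xi \notin G_r$, then $\gamma_\xi$ reaches depth $\log r$ by the time $T = t_{N+\tau} = O(r)$.
It then has an excursion of at least $r$ in a horoball with $d_H \le T$.
So \eqref{e:omega} and Lemma~\ref{l:count} give
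\[
1-\nu(G_r) \le Ce^{-T} + N_T\,\varepsilon_1(r) \longrightarrow 0 \qquad (r\to\infty).
\]

Now take expectations with respect to $\leb$.
Set $q = 2^{-\tau}$ and $\Delta_n = v_n-qu_n$.
Then $\EE[\Delta_n\mid\calF_n] = 0$, so $\EE\Delta_n\Delta_{n'} = 0$ for $n' \ge n+\tau$.
For $n \le n'<n+\tau$ we have $\EE\Delta_n\Delta_{n'} \le \EE v_nv_{n'}+q^2$.
Here $\EE v_nv_{n'} \le q$, and $v_nv_{n'} = 0$ if $n' \ge n+b$, by Lemma~\ref{l:holes}(2).
Thus
\[
\EE\Big(\sum_{n<N}\Delta_n\Big)^2 \le 2N(bq+\tau q^2) \le 2(b+1)A .
\]
At a point of $G_r$ where $\sum_{n<N}u_n \ge N/2$, we have $\sum_{n<N}\Delta_n \le -A/2$.
By Chebyshev's inequality such points have measure less than $\eta$.
By Lemma~\ref{l:frequencies}, the points where $\sum_{n<N}u_n<N/2$ have measure at most $2\eta$ once $r$ is large.
So for large $r$ we have $\leb(G_r) \le 3\eta$ and $\nu(G_r) \ge 1-\eta$.
As $\eta$ is arbitrary, $\nu$ is singular.
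\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that (E) holds, or that (T) holds and the first moment is finite.
By Lemma~\ref{l:decay} or Proposition~\ref{p:occupation}, we have $\Theta_\nu(r) = o(r^{-K})$.
Let $Y$ and $s$ be given by Proposition~\ref{p:criterion}, and set $X = \bigcup_{g\in\Gamma}gY$.
If $f \in \calQ_K$, then $f\circ g \in \calQ_K$ for every $g$, so $\dim_Hf(X) \le s$.
Since $X$ is $\Gamma$-invariant, $\{w_\infty \in X\}$ is a tail event for the sequence $(g_n)$.
Its probability is at least $1/2$, so $\nu(X) = 1$ by Kolmogorov's zero-one law.
In particular, $f_*\nu$ is singular.

In the remaining case $K = 1$ and $f$ is a M\"obius map, so Proposition~\ref{p:endpoint} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A quasi-symmetry that stretches every cusp}
\label{s:stretch}

Set $k = (K-1)/(K+1)$ and $\alpha = 1/(2K)$.
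We use the measurable Riemann mapping theorem of Ahlfors--Bers \cite{AB} in the following form.
A measurable function $\beta$ on $\CC$ with $|\beta| \le k$ is the Beltrami coefficient $G_{\bar z}/G_z$ of a unique $K$-quasi-conformal homeomorphism $G$ of $\CC$ fixing $0$ and $1$.
Each value $G(z)$ depends holomorphically on $\beta$.
Two quasi-conformal maps with the same coefficient on a domain differ there by post-composition with a conformal map.

\subsection{The Beltrami coefficient}
For $z \in \DD$ and $a \in \overline\DD\setminus\{z\}$, let $\zeta(z,a)$ be the unit complex number pointing from $z$ along the geodesic to $a$.
It has the same argument as $(a-z)/(1-\bar za)$.
For $a \in \DD$, define
\[
\beta_a(z) =
\begin{cases}
-k\,\zeta(z,a)\,\zeta(z,p_H) & \text{if } z \in H \text{ and } H \in \calH,\\
0 & \text{elsewhere in } \DD .
\end{cases}
\]
Let $F$ be a $K$-quasi-conformal homeomorphism of $\DD$ with coefficient $\beta_o$ and $F(0) = 0$.
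Extend it by reflection in $S^1$.
Its coefficient outside the disc is $\overline{\beta_o(1/\bar z)}\,z^2/\bar z^2$.
Let $f \in \calQ_K$ be its restriction to $S^1$, and let $m = m_f$.
Then $f_*m = \leb$, and $m$ has no atoms.

\medskip
For $g \in \Gamma$ we have $\zeta(gz,ga) = \zeta(z,a)g'(z)/|g'(z)|$.
Hence $\beta_{ga}(gz)\overline{g'(z)}/g'(z) = \beta_a(z)$.
It follows that $F\circ g^{-1}$ has coefficient $\beta_{go}$ in $\DD$.

\begin{proposition}
\label{p:cusp}
For all $H \in \calH$ and all $r>0$, we have $m(\sh_r(H)) \le Cr^{-K}m(\sh_0(H))$.
\end{proposition}

\begin{proof}
We use the classical isoperimetric argument for H\"older exponents.
Set $p = p_H$ and $\delta = e^{-d_H}$.
Write $z = p+te^{i\theta}$ with $0<t \le \delta/2$.
The horoball $H$ and its reflection $H^*$ are Euclidean discs of radius at least $\delta/2$, tangent at $p$ from opposite sides.
So for fixed $t$, the set of $\theta$ with $z \notin H\cup H^*$ has measure $O(t/\delta)$.

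We have $\zeta(z,o) = -z/|z|$ and $\zeta(z,p) = \bar pe^{2i\theta}$.
So on $H$ the coefficient $\beta$ of $F$ is
\[
\beta(z) = k\,\frac{\bar pz}{|z|}\,e^{2i\theta} = k\,(1+O(t))\,e^{2i\theta}.
\]
The reflection formula gives the same expression on $H^*$.
Almost everywhere,
\[
|\partial_\theta F|^2 = t^2\,\Delta\,\jac F, \qquad \text{where } \Delta = \frac{|1-\beta e^{-2i\theta}|^2}{1-|\beta|^2}.
\]
We have $\Delta \le K$ everywhere, and $\Delta = 1/K+O(t)$ on $H\cup H^*$.
Thus $\int_0^{2\pi}\Delta\,d\theta \le 2\pi/K+Ct/\delta$.

Let $A(t)$ be the area of $F(B(p,t))$.
It is the integral of $\jac F$ over $B(p,t)$, and so is absolutely continuous in $t$.
For almost every $t$, the map $F$ is absolutely continuous on the circle $|z-p| = t$.
The isoperimetric and Cauchy--Schwarz inequalities give
\[
4\pi A(t) \le \Big(\int_0^{2\pi}|\partial_\theta F|\,d\theta\Big)^2 \le tA'(t)\int_0^{2\pi}\Delta\,d\theta .
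\]
Hence $A'/A \ge 2K/t-C/\delta$.
Integrating, we get $A(t) \le C(t/\delta)^{2K}A(\delta/2)$.
By \eqref{e:distortion}, $A(t) \asymp m(B(p,t))^2$.
So $m(B(p,t)) \le C(t/\delta)^Km(B(p,\delta/2))$.
For large $r$ the proposition follows from Lemma~\ref{l:geometry}(2) and doubling.
For bounded $r$ it is trivial.
\end{proof}

\subsection{Radon--Nikodym derivatives}
We show next that $f\Gamma f^{-1}$ consists of $C^1$ diffeomorphisms.
Decay of a Beltrami coefficient at the boundary is a classical source of smoothness, going back to Carleson \cite{Car}.
We need estimates uniform over $\Gamma$, so we give the argument.

\begin{lemma}
\label{l:local}
Suppose that $F_1,F_2\colon B(a,R)\to\CC$ are $K$-quasi-conformal embeddings whose coefficients differ by at most $\eta$.
Set
\[
\phi(a,z) = \log\frac{|F_2(z)-F_2(a)|}{|F_1(z)-F_1(a)|}.
\]
If $t \le cR$, then the oscillation of $\phi(a,\cdot)$ on $\{t/2 \le |z-a| \le t\}$ is at most $C(\eta+(t/R)^{1/K})$.
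\end{lemma}

\begin{proof}
Let $z,z'$ lie in the annulus.
After a similarity we may assume that $a = 0$, that $z = 1$ and that $1/2 \le |z'| \le 2$.
The disc now has radius $R' \ge R/t$.
Let $\beta_i$ be the coefficient of $F_i$, extended by zero.
Let $G_i$ be the homeomorphism of $\CC$ with coefficient $\beta_i$ that fixes $0$ and $1$.

By \eqref{e:distortion}, $|G_i(z')| \asymp 1$, and $G_i(B(0,R'))$ contains $B(0,c(R')^{1/K})$.
The map $F_i\circ G_i^{-1}$ is univalent on this disc.
So Koebe's distortion theorem gives
\[
\frac{F_i(z')-F_i(0)}{F_i(1)-F_i(0)} = G_i(z')\big(1+O((t/R)^{1/K})\big).
\]
It remains to show that $|G_2(z')-G_1(z')| \le C\eta$.
We may assume that $0<\eta \le (1-k)/4$.
For $|\lambda|<(1-k)/(2\eta)$, the coefficient $\beta_1+\lambda(\beta_2-\beta_1)$ has modulus at most $(1+k)/2$.
The value at $z'$ of the corresponding homeomorphism is holomorphic in $\lambda$, and is bounded by \eqref{e:distortion}.
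The Schwarz lemma gives the claim.
\end{proof}

\begin{proposition}
\label{p:derivative}
For every $g \in \Gamma$ there is a positive continuous function $P_g$ on $S^1$ with $g_*m = P_g\,m$.
For $\xi \in S^1$, set $\ell = |\xi-go|$ and $\delta_g = 1-|go|$.
Then
\begin{enumerate}
\item $|\log P_g(\xi)-\log P_g(\xi')| \le C(|\xi-\xi'|/\ell)^\alpha$ whenever $|\xi-\xi'| \le c\ell$; and
\item $c(\delta_g/\ell)^K \le P_g(\xi)\,m(B(\xi,\ell)) \le C(\delta_g/\ell)^{1/K}$.
\end{enumerate}
The constants do not depend on $g$ or $\xi$.
\end{proposition}

\begin{proof}
Set $F_1 = F$ and $F_2 = F\circ g^{-1}$.
The pole of $F_2$ is the reflection of $go$, which is at distance at least $\ell$ from $\xi$.
So both maps embed $B(\xi,\ell/4)$ in $\CC$.

Suppose that $z \in \DD\cap B(\xi,\ell/4)$, and set $a = go$.
Then $|z| \ge 1/2$ and $|a-z| \ge \ell/2$.
The identity
\[
\frac{1-\bar za}{a-z} = -\bar z+\frac{1-|z|^2}{a-z}
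\]
shows that $|\zeta(z,a)-\zeta(z,o)| \le C|z-\xi|/\ell$.
So the coefficients of $F_1$ and $F_2$ differ by at most $C|z-\xi|/\ell$ at $z$.
By reflection, the same bound holds almost everywhere on $B(\xi,\ell/4)$.

For $t \le c\ell$, apply Lemma~\ref{l:local} with $R = \sqrt{t\ell}$ and $\eta = C\sqrt{t/\ell}$.
The oscillation of $\phi(\xi,\cdot)$ on $\{t/2 \le |z-\xi| \le t\}$ is at most $C(t/\ell)^\alpha$.
Summing over dyadic values of $t$, we see that $\phi(\xi,z)$ has a finite limit as $z\to\xi$.
Call it $\log P_g(\xi)$.
Then
\[
|\phi(\xi,z)-\log P_g(\xi)| \le C(|z-\xi|/\ell)^\alpha \qquad \text{for } 0<|z-\xi| \le c\ell .
\]
Since $\phi(\xi,\xi') = \phi(\xi',\xi)$, and $|\xi'-go| \asymp \ell$ for $\xi'$ near $\xi$, this proves (1).
The circle homeomorphism $f\circ g^{-1}\circ f^{-1}$ has the continuous derivative $P_g\circ f^{-1}$.
Hence $g_*m = P_g\,m$.

Let $I = S^1\cap B(\xi,c\ell)$.
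By (1) and doubling, $P_g(\xi)\,m(B(\xi,\ell)) \asymp m(g^{-1}I)$.
For $\xi' \in I$ we have
\[
|(g^{-1})'(\xi')| = \frac{1-|go|^2}{|\xi'-go|^2} \asymp \frac{\delta_g}{\ell^2}.
\]
So $\leb(g^{-1}I) \asymp \delta_g/\ell$.
Now (2) follows from \eqref{e:arcs} applied to $g^{-1}I \subset S^1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stationary measures that can be straightened}
\label{s:straighten}

We keep the notation of Section~\ref{s:stretch}.
Our aim is to find $\mu$ with $\sum_g\mu(g)P_g = 1$ almost everywhere and with tail $O(r^{-K})$.

\subsection{Spikes}
Fix $D' \ge 1$ such that every point of depth at most $2$ is within distance $D'$ of $\Gamma o$.
For integers $n \ge 0$, define
\[
\Gamma_n = \{g \in \Gamma : |d(o,go)-n| \le D'\}, \qquad
S_{n,g} = \{\xi : d(\gamma_\xi(n),go) \le D'+1\} \quad (g \in \Gamma_n).
\]
Let $\xi_g$ be the endpoint of a ray from $o$ through $go$.
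For $g \in \Gamma_n$, the set $S_{n,g}$ is an arc centred at $\xi_g$ of length $\asymp e^{-n}$.
Also $\delta_g \asymp e^{-n}$ and $|\xi-go| \asymp e^{-n}+|\xi-\xi_g|$.
By discreteness, for each $n$ a point lies in at most $C$ of the arcs $S_{n,g}$.

We call $n$ a \emph{return} for $\xi$ if $\xi \in S_{n,g}$ for some $g \in \Gamma_n$.
This holds whenever $\dep\gamma_\xi(n) \le 2$.
In particular, if $\gamma_\xi(t) \in \calT$ then $\lfloor t\rfloor$ is a return.

\begin{lemma}
\label{l:spikes}
For $g \in \Gamma_n$, set $V_{n,g} = m(S_{n,g})P_g$.
Then
\begin{enumerate}
\item $V_{n,g} \ge c$ on $S_{n,g}$;
\item $\sum_{g\in\Gamma_n}V_{n,g}(\xi)\big(1+(e^n|\xi-\xi_g|)^\alpha\big) \le C$ for all $\xi$; and
\item $|\log V_{n,g}(\xi)-\log V_{n,g}(\xi')| \le C(e^n|\xi-\xi'|)^\alpha$ whenever $e^n|\xi-\xi'| \le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow from Proposition~\ref{p:derivative} and doubling.
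For (2), consider those $g$ with $2^j \le 1+e^n|\xi-\xi_g|<2^{j+1}$.
For them,
\[
P_g(\xi) \le \frac{C2^{-j/K}}{m(B(\xi,2^je^{-n}))}.
\]
Their arcs $S_{n,g}$ have bounded overlap and lie in $B(\xi,C2^je^{-n})$.
By doubling, they contribute at most $C2^{j(\alpha-1/K)}$ to the sum.
This is summable over $j \ge 0$.
\end{proof}

\subsection{Construction of the random walk}
Let $\epsilon>0$ be small.
Starting from $R_0 = 1$, define
\[
\mu_n(g) = \epsilon\,m(S_{n,g})\,R_n(\xi_g) \quad (g \in \Gamma_n), \qquad
R_{n+1} = R_n-\sum_{g\in\Gamma_n}\mu_n(g)P_g .
\]
We set $\mu_n(g) = 0$ for $g \notin \Gamma_n$.

\begin{lemma}
\label{l:remainder}
If $\epsilon$ is small enough, then for all $n$ we have $0<R_{n+1} \le R_n$ and
\begin{equation}
\label{e:slow}
R_n(\xi') \le \big(1+(e^n|\xi-\xi'|)^\alpha\big)R_n(\xi) \qquad (\xi,\xi' \in S^1).
\end{equation}
Moreover, there is $\kappa>0$ such that $R_{n+1}(\xi) \le e^{-\kappa}R_n(\xi)$ whenever $n$ is a return for $\xi$.
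\end{lemma}

\begin{proof}
Assume that $R_n$ is positive and satisfies \eqref{e:slow}, as $R_0$ does.
Then $R_{n+1} = (1-\epsilon U_n)R_n$, where
\[
U_n(\xi) = \sum_{g\in\Gamma_n}V_{n,g}(\xi)\frac{R_n(\xi_g)}{R_n(\xi)}.
\]
The constants below are independent of $n$ and $\epsilon$.
By \eqref{e:slow} and Lemma~\ref{l:spikes}(2), we have $0 \le U_n \le C$.
We require that $C\epsilon \le 1/2$, so that $0<R_{n+1} \le R_n$.

Set $s = e^n|\xi-\xi'|$.
If $s \le c$, then passing from $\xi$ to $\xi'$ multiplies each term of $U_n$ by $1+O(s^\alpha)$.
This follows from \eqref{e:slow} and Lemma~\ref{l:spikes}(3).
So for all $s$ we have $|U_n(\xi)-U_n(\xi')| \le C\min\{1,s^\alpha\}$.
Therefore
\[
\frac{R_{n+1}(\xi')}{R_{n+1}(\xi)} \le (1+s^\alpha)\big(1+C\epsilon\min\{1,s^\alpha\}\big) \le 1+(1+2C\epsilon)s^\alpha .
\]
We require also that $1+2C\epsilon \le e^\alpha$.
This gives \eqref{e:slow} for $n+1$.

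Finally, suppose that $\xi \in S_{n,g}$.
Then $R_n(\xi_g) \asymp R_n(\xi)$ by \eqref{e:slow}.
So $U_n(\xi) \ge c$ by Lemma~\ref{l:spikes}(1), which gives the last claim.
\end{proof}

We fix such an $\epsilon$, allow constants to depend on it, and set $\mu = \sum_{n\ge0}\mu_n$.

\begin{proposition}
\label{p:stationary}
The measure $\mu$ is a probability distribution with support $\Gamma$, and its stationary measure is $m$.
\end{proposition}

\begin{proof}
If $\xi$ is not a parabolic point, then $\gamma_\xi$ lies in $\calT$ at arbitrarily large times.
So $\xi$ has infinitely many returns, and $R_n(\xi)\to0$.
The parabolic points are countable, so $\sum_g\mu(g)P_g = 1$ holds $m$-almost everywhere.
That is, $\sum_g\mu(g)g_*m = m$.
Comparing total masses shows that $\mu$ is a probability distribution.
Every $g$ lies in some $\Gamma_n$, so $\mu$ has full support and is non-elementary.
By uniqueness, $m$ is its stationary measure.
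\end{proof}

\subsection{The tail of the word length}

\begin{proposition}
\label{p:tail}
For all $r>0$, we have $\mu\{g:|g|>r\} \le Cr^{-K}$.
\end{proposition}

\begin{proof}
Set $\sigma = 1/(4K)$.
For $H \in \calH$, set $n_H = \lfloor d_H\rfloor$ and $W(H) = R_{n_H}(p_H)^\sigma$.
Define
\[
Z(\xi) = 1+\sup_H W(H)E(\xi,H).
\]
We first bound the tail of $Z$, and then bound word lengths in terms of $Z$.

\medskip
Suppose that $\xi \in \sh_0(H)$.
By Lemma~\ref{l:geometry}(2) and \eqref{e:slow}, we have $W(H) \asymp R_{n_H}(\xi)^\sigma$.
The point $\gamma_\xi(n_H)$ is within distance $2$ of the entry point into $H$, so $n_H$ is a return for $\xi$.
By Lemma~\ref{l:geometry}(1), at most $C$ horoballs met by $\gamma_\xi$ have the same value of $n_H$.
Since $R_n(\xi)$ decays geometrically along returns, we get
\[
\sum_HW(H)^K\one_{\sh_0(H)}(\xi) \le C .
\]
For $s \ge 2$, Proposition~\ref{p:cusp} now gives
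\begin{equation}
\label{e:Z}
m\{Z>s\} \le \sum_Hm\big(\sh_{s/(2W(H))}(H)\big) \le Cs^{-K}\sum_HW(H)^Km(\sh_0(H)) \le Cs^{-K}.
\end{equation}
The final bound holds trivially for $0<s<2$ as well.

\medskip
We claim that if $g \in \Gamma_n$ and $\xi \in S_{n,g}$, then
\begin{equation}
\label{e:word}
|g| \le CZ(\xi)R_n(\xi)^{-2\sigma}.
\end{equation}
By Lemma~\ref{l:remainder}, the number of returns in $[0,n]$ is at most
\[
1+\kappa^{-1}\log(1/R_n(\xi)) \le CR_n(\xi)^{-\sigma}.
\]
So the segment $\gamma_\xi[0,n]$ spends time at most $CR_n(\xi)^{-\sigma}$ in $\calT$, and meets at most $CR_n(\xi)^{-\sigma}$ horoballs.
Each such horoball has $n_H \le n$.
Hence $W(H) \ge cR_n(\xi)^\sigma$, and so $E(\xi,H) \le CZ(\xi)R_n(\xi)^{-\sigma}$.

Replace each part of the segment inside a horoball by its closest point projection to the boundary horocycle.
This gives a path in $\calT$ of length at most $CZ(\xi)R_n(\xi)^{-2\sigma}$.
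It starts at $o$ and ends within distance $2D'+2$ of $go$.
Cut it into pieces of length at most one, and choose an orbit point within distance $D'$ of each cut.
Consecutive group elements differ by an element of a fixed finite set.
This proves \eqref{e:word}.

\medskip
By \eqref{e:slow}, we have $\mu_n(g) \le C\int_{S_{n,g}}R_n\,dm$.
Bounded overlap and \eqref{e:word} give
\[
\mu\{g:|g|>r\} \le C\int\sum_{n\text{ a return for }\xi}R_n(\xi)\,\one\{Z(\xi)>crR_n(\xi)^{2\sigma}\}\,dm(\xi).
\]
For each $\xi$ and each $i \ge 0$, at most $C$ returns satisfy $2^{-i-1}<R_n(\xi) \le 2^{-i}$.
Since $2\sigma K = 1/2$, we conclude from \eqref{e:Z} that
\[
\mu\{g:|g|>r\} \le C\sum_{i\ge0}2^{-i}\,m\{Z>cr2^{-2\sigma i}\} \le Cr^{-K}\sum_{i\ge0}2^{-i/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $f$ from Section~\ref{s:stretch} and $\mu$ as above.
By Proposition~\ref{p:stationary}, $\mu$ has full support and $f_*\nu = f_*m = \leb$.
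The two bounds are Propositions~\ref{p:tail} and~\ref{p:cusp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:moments}]
If $p \ge K$, a finite $p$-th moment implies (T).
If $p<K$, the walk of Theorem~\ref{t:sharp} has a finite $p$-th moment.
This proves (1), and taking any $K>\max\{p,1\}$ proves (3).
Under either hypothesis of (2), Theorem~\ref{t:main} gives a set $X_K$ for every integer $K \ge 2$.
Every quasi-symmetry lies in some $\calQ_K$, so $X = \bigcap_KX_K$ has the required property.
\end{proof}

\end{document}
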